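\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{mathtools,amssymb}
\swapnumbers
\usepackage{hyperref}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\dfn}{\textbf}

\title{Maps to the classifying space of a $1$-truncated compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rezk proved that $B\colon \Hom(G,H)\to \Map_*(BG,BH)$ is a weak
equivalence when $G$ and $H$ are compact Lie groups and the identity
component of $H$ is a torus.  In this note we give a short elementary
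proof, which shows that $B$ is a homotopy equivalence: lift a map
$BG\to BH$ to a map $EG\to EH$, and average the lift over $G$.  We
also recover Rezk's descriptions of $\Map(BG,BH)$ and $\Map(EG,B_GH)$.
\end{abstract}

\maketitle

\section{Introduction}

A compact Lie group $H$ is called \dfn{1-truncated} if its identity
component $H_0$ is a torus.  Finite groups and compact abelian Lie
groups are examples, as is the normalizer of a maximal torus in any
compact Lie group.

The purpose of this note is to give a simpler proof of the following
theorem, in which $\Hom(G,H)$ denotes the space of continuous
homomorphisms.  It is due to Rezk \cite[Thm.~1.1]{Rez18}, who states
it with ``weak equivalence'' in place of ``homotopy equivalence''.

\begin{thm}\label{thm:main}
Let $G$ and $H$ be compact Lie groups, and suppose that $H$ is
1-truncated.  Then
\[
B\colon \Hom(G,H)\to \Map_*(BG,BH)
\]
is a homotopy equivalence.
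\end{thm}

We also prove the two companion results \cite[Thms.~1.2
and~1.4]{Rez18}.  The first concerns unbased maps.

\begin{thm}\label{thm:unbased}
Let $G$ and $H$ be as in \eqref{thm:main}, and let $H$ act on
$\Hom(G,H)$ by conjugation.  Then $B$ extends to a weak equivalence
\[
\rho\colon \Hom(G,H)\times_H EH\to \Map(BG,BH).
\]
\end{thm}

The second concerns the classifying space $B_GH$ for $G$-equivariant
principal $H$-bundles.

\begin{thm}\label{thm:equivariant}
Let $G$ and $H$ be as in \eqref{thm:main}.  Then the inclusion of the
constant maps
\[
\pi^*\colon B_GH\to \Map(EG,B_GH)
\]
is a $G$-equivariant weak equivalence.
\end{thm}

These results are classical for finite $H$.  The abelian case goes
back to Lashof, May, and Segal \cite{LMS83}; see also \cite{May90},
and \cite{Koz86} for a treatment by continuous cohomology.  Related
results for discrete $G$ are obtained by higher topos theory in
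\cite{SS21}.

\begin{rem}
Rezk's proof of \eqref{thm:main} replaces the nerve of $H$ with the
nerve of the crossed module $\exp\colon V\to H$, where $V$ is the Lie
algebra of $H$.  He uses the Reedy model structure to show that maps
of simplicial spaces into this nerve compute $\Map_*(BG,BH)$, and then
removes a continuous $2$-cocycle by means of Haar measure.  We take
from that proof the use of the covering $\exp$ and of Haar measure.
However, we average the maps $EG\to EH$ themselves, so that no
replacement of $\Map_*(BG,BH)$ by a space of simplicial maps is needed.
In particular, crossed modules and model structures do not appear.

The averaging lemma \eqref{lemma:average} is a variant of the familiar
argument that the continuous cohomology of a compact group with real
coefficients vanishes in positive degrees.  Its closest antecedent
known to us is the use of cochains with values in spaces of maps to a
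torus to lift group actions to torus bundles, by Stewart \cite{Ste61}
and Hattori and Yoshida \cite{HY76}.
\end{rem}

\subsection{Organization of the paper}

The proof of \eqref{thm:main} occupies
\S\S\ref{sec:average}--\ref{sec:based}.  The idea is as follows.  The
based maps $F\colon EG\to EH$ which cover a given based map $BG\to BH$
form an affine space, modelled on the vector space $\Map_*(EG,V)$.
The group $G$ acts affinely on this space, by
$(gF)(x)=F(xg)F(g)^{-1}$, and the fixed points are the lifts which are
equivariant along a homomorphism $G\to H$.  So we can slide each lift
to the barycenter of its orbit.  The calculation behind this is made
in \S\ref{sec:average}, and in \S\ref{sec:based} we check that the
choices involved form contractible spaces.

We deduce \eqref{thm:unbased} in \S\ref{sec:unbased}, in the same way
as \cite[\S5]{Rez18}, and \eqref{thm:equivariant} in
\S\ref{sec:equivariant}.  The latter deduction follows the plan of
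\cite[\S6]{Rez18}, but comes down to one strictly commutative diagram.
A second use of \eqref{lemma:average} there replaces the theorem of
Montgomery and Zippin on nearby subgroups.  No result of \cite{Rez18}
is assumed.

\subsection{Conventions}

We work with compactly generated weak Hausdorff spaces, and form
products, subspaces, and mapping spaces in that category.  Throughout,
$G$ and $H$ are as in \eqref{thm:main}, and $dg$ is the Haar measure
on $G$ of total mass $1$.  We write $V$ for the Lie algebra of $H$.
Since $H_0$ is abelian, $\exp\colon V\to H_0$ is a homomorphism and a
covering map.  Recall also that $h\exp(v)=\exp(\Ad(h)v)\,h$ for
$h\in H$ and $v\in V$.

\section{Averaging cocycles}\label{sec:average}

Let $X$ be a right $G$-space with a base point $x_0$ and a \dfn{based
contraction}, that is, a homotopy $\kappa_t\colon X\to X$ which fixes
$x_0$, with $\kappa_0$ constant and $\kappa_1$ the identity.  Neither
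$x_0$ nor $\kappa_t$ need be compatible with the action.

A \dfn{cocycle} on $X$ is a map $c\colon X\times G\to H$ such that
\begin{equation}\label{eq:cocycle}
c(x,gg')=c(x,g)\,c(xg,g').
\end{equation}
We call $c$ \dfn{constant} if it is independent of $x$.  Thus a
constant cocycle is the same thing as a homomorphism $G\to H$.

\begin{lemma}\label{lemma:average}
To each cocycle $c$ on $X$ one can assign a based map
$\beta=\beta_c\colon X\to V$, continuously in $c$, so that the cocycle
\[
c'(x,g):=\exp(-\beta(x))\;c(x,g)\;\exp(\beta(xg))
\]
is constant, and so that $\beta_c=0$ whenever $c$ is constant.
\end{lemma}

\begin{proof}
Put $a(g):=c(x_0,g)$.  The homotopy $c(\kappa_t(x),g)\,a(g)^{-1}$
starts at the constant map $e$, so it has a unique lift through $\exp$
which starts at $0$.  The end of this lift is a function $v(x,g)\in V$,
jointly continuous in $(c,x,g)$, with
\[
c(x,g)=\exp(v(x,g))\,a(g).
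\]
By uniqueness of lifts, $v(x_0,g)=0$, and $v=0$ if $c$ is constant.
Define
\[
\beta(x):=\int_G v(x,g)\,dg.
\]
It remains to show that $c'$ is constant.  In terms of $v$ and $a$,
the identity \eqref{eq:cocycle} reads
\[
\exp\bigl[v(x,g)+\Ad(a(g))\,v(xg,g')-v(x,gg')\bigr]
   =a(gg')\,a(g')^{-1}a(g)^{-1}.
\]
The right-hand side does not involve $x$.  As $X$ is connected and
$\exp$ has discrete fibers, the expression in brackets is independent
of $x$.  Integrating it over $g'$, and using the invariance of the
measure in the last term, we find that
\[
w(x,g):=v(x,g)+\Ad(a(g))\,\beta(xg)-\beta(x)
\]
is independent of $x$.  Hence so is $c'(x,g)=\exp(w(x,g))\,a(g)$.
\end{proof}

\section{Proof of \eqref{thm:main}: based maps}\label{sec:based}

\subsection{Recollections on universal bundles}\label{subsec:bar}

For a Lie group $K$, let $EK$ be the geometric realization of the
simplicial topological group $[n]\mapsto K^{n+1}$, whose faces and
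degeneracies omit and repeat coordinates.  We use three standard facts
about it \cite{Seg68,Ste68}.
\begin{enumerate}
\item Since realization preserves finite products, $EK$ is a
  topological group.  It contains $K$ as a closed subgroup, and the
  coset space $EK/K$ is the usual classifying space $BK$, the
  realization of the nerve of $K$.  A homomorphism $\phi$ of Lie
  groups extends to a homomorphism $E\phi$, which covers $B\phi$ and
  depends continuously on $\phi$.
\item The space $EK$, based at $e$, has a based contraction
  $\kappa_t$.  It is the realization of the simplicial homotopy which
  sends $(k_i)\in K^{n+1}$ and $\theta\colon[n]\to[1]$ to
  $(k_i^{\theta(i)})$.
\item The projection $p\colon EK\to BK$ is a numerable principal
  $K$-bundle \cite[\S8]{May75}, and hence a Hurewicz fibration
  \cite{Dol63}.
\end{enumerate}
Maps into $EH$ will be multiplied and inverted pointwise.

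\subsection{Outline of the proof}

Let $L\subseteq\Map_*(EG,EH)$ be the space of those $F$ which cover a
map $q(F)\colon BG\to BH$.  Equivalently, $F\in L$ if
\[
c_F(x,g):=F(x)^{-1}F(xg)
\]
lies in $H$ for all $x\in EG$ and $g\in G$.  In that case $c_F$ is a
cocycle on $EG$.  Let $L_0\subseteq L$ be the subspace on which $c_F$
is constant.  Then $B$ is the composite
\[
\Hom(G,H)\xrightarrow{\;E\;} L_0\subseteq L
\xrightarrow{\;q\;}\Map_*(BG,BH).
\]
We show that each of these three maps is a homotopy equivalence.

\subsection{Step 1: The map $E$}

Let $F\in L_0$ and $\phi:=F|G$.  Then $c_F(x,g)=c_F(e,g)=\phi(g)$, so
$\phi$ is a homomorphism $G\to H$, and $F(xg)=F(x)\phi(g)$.  As
$E\phi$ satisfies the same identity, $F\cdot(E\phi)^{-1}$ descends to
a based map $BG\to EH$.  Therefore
\[
\Hom(G,H)\times\Map_*(BG,EH)\to L_0,\qquad
(\phi,u)\mapsto (u\circ p)\cdot E\phi,
\]
is a homeomorphism.  It identifies $E$ with the inclusion of the first
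factor, and the second factor is contractible by composition with the
based contraction of $EH$.

\subsection{Step 2: The inclusion $L_0\subseteq L$}

Apply \eqref{lemma:average} with $X=EG$.  For $F\in L$ and
$0\leq t\leq 1$, put
\[
F_t:=F\cdot\exp(t\beta_{c_F}).
\]
This map is based and covers $q(F)$, so it lies in $L$.  We have
$F_0=F$.  The cocycle of $F_1$ is $(c_F)'$, so $F_1\in L_0$.  If
$F\in L_0$, then $F_t=F$ for all $t$.  Thus $L_0$ is a strong
deformation retract of $L$.

\subsection{Step 3: The map $q$}

Write $M:=\Map_*(BG,BH)$.  The homotopy
\[
M\times EG\times[0,1]\to BH,\qquad (f,x,t)\mapsto f(p(\kappa_t(x))),
\]
starts at the constant map to the base point, so it lifts to a
homotopy in $EH$ which starts at $e$.  The end of the lift gives maps
$\tilde f\colon EG\to EH$ which cover $f$ and depend continuously on
$f\in M$.  Since $\tilde f(e)\in H$, the formula
$s(f):=\tilde f\cdot\tilde f(e)^{-1}$ defines a section $s$ of $q$.
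Therefore
\[
M\times\Map_*(EG,H)\to L,\qquad (f,b)\mapsto s(f)\cdot b,
\]
is a homeomorphism, with inverse
$F\mapsto \bigl(q(F),\,s(q(F))^{-1}\cdot F\bigr)$.  It identifies $q$
with the projection to the first factor, and the second factor is
contractible by composition with the based contraction of $EG$.

This completes the proof of \eqref{thm:main}. \qed

\begin{rem}
The argument uses neither a Lie structure on $G$ nor the compactness
of $H$, since fact (3) of \eqref{subsec:bar} was needed only for $H$.
So \eqref{thm:main} holds for every compact Hausdorff group $G$ and
every Lie group $H$ with abelian identity component.
\end{rem}

\section{Proof of \eqref{thm:unbased}: unbased maps}
\label{sec:unbased}

The space $\Hom(G,H)\times_H EH$ is the quotient of
$\Hom(G,H)\times EH$ by the relation
$(\phi,u)\sim(h^{-1}\phi h,uh)$ for $h\in H$.  Since
$E(h^{-1}\phi h)=h^{-1}(E\phi)h$, we may define $\rho$ by
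\[
\rho[\phi,u](p(x)):=p(u\cdot E\phi(x)),\qquad x\in EG.
\]
The source of $\rho$ is a fiber bundle over $BH$, via
$[\phi,u]\mapsto p(u)$.  The target fibers over $BH$ by evaluation at
the base point of $BG$, which is nondegenerate.  The map $\rho$
commutes with these projections, and on the fibers over the base point
it is $B$.  As $BH$ is path connected, \eqref{thm:main} implies that
$\rho$ is a weak equivalence. \qed

\section{Proof of \eqref{thm:equivariant}: equivariant bundles}
\label{sec:equivariant}

\subsection{Recollections on the equivariant classifying space}

Write $Y\to Z$ for the universal bundle $E_GH\to B_GH$.  It is a
principal right $H$-bundle, on which $G$ acts from the left by bundle
maps.  We need only its characteristic property \cite{Las82,LM86}: for
each closed subgroup $K\leq G$ and each $\phi\in\Hom(K,H)$, the space
\[
Y^\phi:=\{\,y\in Y\mid ky=y\phi(k)\text{ for all }k\in K\,\}
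\]
is contractible.  In particular, $Y$ is contractible.

The action of $G$ on $\Map(EG,Z)$ is $(gf)(x)=g\,f(xg)$.  We must show
that $Z^K\to\Map(EG,Z)^K$ is a weak equivalence for each closed
$K\leq G$.  The property above is inherited by closed subgroups, and
$EK\to EG$ is a $K$-homotopy equivalence, so it is enough to treat
$K=G$.

Let $P\subseteq Y$ be the preimage of $Z^G$.  For $y\in P$, the
equation $gy=y\,\tau_y(g)$ defines a homomorphism
$\tau_y\colon G\to H$.  This gives a continuous map
$\tau\colon P\to\Hom(G,H)$, with $\tau_{yh}=h^{-1}\tau_yh$.

\begin{lemma}\label{lemma:tau}
The map $\tau$ is a weak equivalence.
\end{lemma}

\begin{proof}
Its fibers are the contractible spaces $Y^\phi$, so it suffices to
show that it is a fibration.  Let $y\in P$, and let $\phi_t$ be a path
in $\Hom(G,H)$ with $\phi_0=\tau_y$.  Then $c(t,g):=\phi_t(g)$ is a
cocycle on the trivial $G$-space $[0,1]$, based at $0$.  By
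\eqref{lemma:average}, the path $b(t):=\exp(\beta_c(t))$ satisfies
$b(0)=e$ and $b(t)^{-1}\phi_t\,b(t)=\phi_0$.  Hence $y\,b(t)^{-1}$ is
a lift of $\phi_t$ which starts at $y$, and it depends continuously on
$y$ and the given path.
\end{proof}

\begin{proof}[Proof of \eqref{thm:equivariant}]
Let $W:=(Y\times EH)/H$, with $G$ acting through $Y$.  For $y\in P$
and $u,x$ in $EH$, $EG$ respectively, put
\[
\sigma[y,u](x):=[\,y,\;u\cdot E\tau_y(x)\,]\in W.
\]
This is unchanged when $(y,u)$ is replaced by $(yh,uh)$.  Moreover,
\[
g\,\sigma[y,u](xg)
 =[\,y\,\tau_y(g),\;u\cdot E\tau_y(x)\cdot\tau_y(g)\,]
 =\sigma[y,u](x),
\]
so $\sigma[y,u]$ is a $G$-fixed point of $\Map(EG,W)$.  We obtain a
commutative diagram
\[
\xymatrix@C=36pt{
{Z^G} \ar[d]_{\pi^*}
& {(P\times EH)/H} \ar[l] \ar[r] \ar[d]^{\sigma}
& {\Hom(G,H)\times_H EH} \ar[d]^{\rho}
\\
{\Map(EG,Z)^G}
& {\Map(EG,W)^G} \ar[l] \ar[r]
& {\Map(BG,BH)}
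}
\]
in which the upper right map is induced by $\tau$, and the other
horizontal maps are induced by projections.

The upper left map is a fiber bundle with contractible fiber $EH$.
The upper right map is a map of bundles over $BH$ which is $\tau$ on
fibers, so it is a weak equivalence by \eqref{lemma:tau}.  The
$G$-maps $W\to Z$ and $W\to BH$ are fiber bundles with contractible
fibers $EH$ and $Y$, hence weak equivalences of underlying spaces.
Since $EG$ is built from free $G$-cells, $\Map(EG,-)^G$ takes such
maps to weak equivalences.  Thus all four horizontal maps are weak
equivalences.  By \eqref{thm:unbased} so is $\rho$, and therefore so
are $\sigma$ and $\pi^*$.
\end{proof}

\end{document}
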